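\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\ul}{\underline}
\newcommand{\tp}{\tilde\partial}
\newcommand{\bt}{\mathbf t}
\newcommand{\jump}[1]{\big\llbracket #1\big\rrbracket}
\DeclareMathOperator{\tr}{tr}

\title{Justification of internal wave models without surface tension, and its exact time range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study long waves at the interface between two fluids confined by flat rigid walls, with no surface tension. The Euler equations are then ill-posed outside the analytic class, and we work with their finite energy solutions. For Sobolev data we construct a solution which follows the Green-Naghdi type models on the nonlinear time scale. We then prove that \emph{every} solution, inviscid or slightly viscous, follows these models for times small compared with $t_\star=\min(K^{-1},K^{-1/3})$, where $K=\epsilon/\sqrt\mu$, and that this time is optimal. On bounded time intervals the threshold is exactly the Camassa-Holm regime. When the upper fluid is light and deep, every solution follows the nonlinear water wave models on their full time scale.
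\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

We consider two layers of incompressible fluid under gravity, between a flat bottom and a rigid lid, in horizontal dimension one. The upper layer has density $\rho_1$ and depth $d_1$, and the lower one has density $\rho_2>\rho_1$ and depth $d_2$. For a wave of amplitude $a$ and length $\lambda$, we set
\[
\mu=\frac{d_2^2}{\lambda^2},\qquad \epsilon=\frac a{d_2},\qquad \delta=\frac{d_1}{d_2},\qquad \gamma=\frac{\rho_1}{\rho_2},\qquad K=\frac{\epsilon}{\sqrt\mu}.
\]
Many models describe such waves when $\mu\ll1$; see~\cite{Miyata,CC,BLS}. A model is called fully justified when it is well-posed, when the Euler equations have a solution with the same data, and when the two solutions remain close.

Duch\^ene, Israwi and Talhouk~\cite{DIT} obtained such a result for a Green-Naghdi type system in the Camassa-Holm regime $\epsilon=O(\sqrt\mu)$, with error $O(\mu^2t)$. Their model needs no surface tension. Their convergence theorem does, because it relies on the Euler solutions constructed by Lannes~\cite{Lannes13}. Without surface tension, the Kelvin-Helmholtz instability makes the interface problem ill-posed~\cite{Ebin,KL}, and classical solutions require analytic data~\cite{SS}. One may instead regularize by a thickness diffusivity~\cite{ABD}; see~\cite{Fradin} for a numerical study of thin pycnoclines. All these justifications suppress the instability. But there is no surface tension between fresh and salt water, and the instability does occur. This leaves open whether the models describe the flow once it is allowed to develop.

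\medskip
\emph{We answer this question in the class of finite energy solutions.} These may roll up, mix and dissipate energy. We obtain the following results.
\begin{itemize}
\item[1.] \emph{(existence)} For Sobolev data, some solution of the Euler equations follows the model on the nonlinear time scale. When $\epsilon\gtrsim\sqrt\mu$ the error on the interface and on the flux is $O(\mu^2t)$, as in~\cite{DIT}.
\item[2.] \emph{(stability)} For every solution, the energy of the error is at most of order $Kt(1+t)^2$, plus the usual model error.
\item[3.] \emph{(optimality)} This bound is attained, for every smooth datum with non-constant slip. At time $t_\star=\min(K^{-1},K^{-1/3})$, two solutions with the same datum differ at leading order, even in their layer-averaged variables.
\item[4.] \emph{(light upper fluid)} If the upper layer is deep, the bound carries a factor $\gamma$ and holds up to times of order $1/\epsilon$.
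\end{itemize}
The last result justifies the nonlinear water wave models from the two-fluid equations. It also gives the one-fluid limit $\gamma\to0$ without surface tension. The earlier results on this limit~\cite{CCS,Pusateri,Lannes13} require a surface tension coefficient much larger than $\gamma^2$.

The upper bounds use the relative energy method~\cite{Dafermos,Lions}. The interface is controlled by a weighted volume, as in the work of Fischer and Hensel~\cite{FH} on viscous flows with surface tension, and the velocity jump is smoothed in a thin layer, in the spirit of Kato~\cite{Kato}. Vasseur and Yang~\cite{VY} proved a bound linear in time for the separation of a boundary layer from a wall, and it has the same scaling as our term $Kt$. The constructions use the convex integration of De Lellis and Sz\'ekelyhidi~\cite{DLS}. A turbulent layer fed by a velocity jump was introduced by Sz\'ekelyhidi~\cite{Sz} for the flat vortex sheet, and extended to curved sheets in a homogeneous fluid in~\cite{MS}; see~\cite{GKS} for the Rayleigh-Taylor problem. The new points here are the coupling of this layer with a gravity wave, the uniformity in $\epsilon$ and $\mu$ over long times, and the growth $Kt^3$, which comes from the oscillation of the slip.

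We also state what is not proved. The solutions we construct are turbulent inside each layer, and their energy balance is global, not local. We do not know whether viscous solutions leave the model at time $t_\star$. For comparable densities $t_\star\ll1/\epsilon$, so nonlinear effects are justified for some solutions only. Our third result shows that no more can be true in this class.

\subsection{Organization of the paper}
Section~\ref{S2} introduces the equations and Section~\ref{S3} states the results. Section~\ref{S4} collects properties of potential flows. The energy estimate is proved in Section~\ref{S5}, and the turbulent layer is built in Section~\ref{S6}. The proofs are completed in Section~\ref{S7}. Appendix~\ref{SA} contains the convex integration lemma.

\paragraph{Notations}
The flows are periodic in $x\in\TT=\mathbb R/\mathbb Z$, and $\langle f\rangle$ is the mean of $f$ over $\TT$. Vectors are written $u=(u^x,u^z)$. We set
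\[
\nabla=(\sqrt\mu\,\partial_x,\partial_z),\qquad \nabla^\perp=(\partial_z,-\sqrt\mu\,\partial_x),\qquad \jump{f}=f_2-f_1,\qquad \eta=\epsilon+\mu .
\]
The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that are uniform in the parameters. For a function of $(t,x)$, a bound $O(\cdot)$ includes as many $x$-derivatives as are needed later. Only finitely many are used, and each step loses a fixed number of them.

\section{The full Euler system}\label{S2}

\subsection{Finite energy solutions}
We scale $x$ by $\lambda$, $z$ by $d_2$, and time by $\lambda/c_0$, where $c_0^2=g(1-\gamma)d_2$. Both components of the velocity are scaled by $\epsilon c_0$, and the density by $\rho_2$. From now on $\rho_1=\gamma$ and $\rho_2=1$. Let $\chi\in[0,1]$ be the fraction of heavy fluid, so that $\rho=\chi+\gamma(1-\chi)$. In $\Omega=\TT\times(-1,\delta)$ the equations are
\begin{equation}\label{Euler}
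\left\{\begin{aligned}
&\partial_t\chi+K\nabla\cdot(\chi u)=0,\qquad \nabla\cdot u=0,\\
&\partial_t(\rho u)+K\nabla\cdot(\rho u\otimes u)+\nabla p+K\epsilon^{-2}\chi e_z=\nabla\cdot S,
\end{aligned}\right.
\end{equation}
where $S$ is a viscous stress. The walls are impermeable and stress-free. As on the real line, the net horizontal flux is zero, so the velocity belongs to
\[
\V=\{\nabla^\perp\Phi\ :\ \Phi\in H^1_0(\Omega)\}.
\]
Fields in $\V$ are orthogonal to all periodic curl-free fields, and $p$ may contain a term linear in $x$. The energy is
\[
\E(\chi,u)=\int_\Omega\tfrac12\rho|u|^2+\epsilon^{-2}(\chi-1_{z<0})z .
\]

\begin{Definition}\label{Dsol}
Let $\nu\geq0$. A \emph{finite energy solution} on $[0,t_1]$ with datum $(\chi^0,u^0)$ consists of a measurable $\chi$ with values in $[0,1]$, of $u\in L^\infty(0,t_1;\V)$ and of $S\in L^2$, with $S=0$ if $\nu=0$, with the following property. For all $t$ outside a null set, all Lipschitz $\Theta$, and all Lipschitz $V$ with values in $\V$,
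\begin{align}
\Big[\int_\Omega\chi\Theta\Big]_0^t&=\int_0^t\!\!\int_\Omega\chi(\partial_t\Theta+Ku\cdot\nabla\Theta),\label{W1}\\
\Big[\int_\Omega\rho u\cdot V\Big]_0^t&=\int_0^t\!\!\int_\Omega\rho u\cdot(\partial_tV+Ku\cdot\nabla V)-K\epsilon^{-2}\chi V^z-S:\nabla V,\label{W2}\\
\E(\chi,u)(t)&\leq\E(\chi^0,u^0)-\nu^{-1}\int_0^t\!\!\int_\Omega|S|^2 .\label{W3}
\end{align}
The last term is omitted when $\nu=0$. The solution is \emph{conservative} if $\nu=0$ and~\eqref{W3} is an equality.
\end{Definition}

For $\nu=0$ these are the admissible weak solutions of the Euler equations. For $\nu>0$ they include the Leray solutions of the density-dependent Navier-Stokes equations, for any viscosity coefficient bounded by $\nu/2$.

\subsection{Potential flows and model solutions}
Let $\zeta,q_1,q_2$ be smooth functions of $(t,x)$. The interface $\Gamma=\{z=\epsilon\zeta\}$ separates an upper layer $\Omega_1$ of depth $h_1=\delta-\epsilon\zeta$ from a lower layer $\Omega_2$ of depth $h_2=1+\epsilon\zeta$. Let $U_i=\nabla^\perp\Psi_i$, where
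\begin{equation}\label{Laplace}
(\mu\partial_x^2+\partial_z^2)\Psi_i=0\ \text{ in }\Omega_i,\qquad \Psi_i=q_i\ \text{ on }\Gamma,\qquad \Psi_i=0\ \text{ on the wall}.
\end{equation}
We write $U=U[\zeta,q_1,q_2]$ for the field equal to $U_i$ in $\Omega_i$. The tangential velocities are $k_i=U_i\cdot\bt|_\Gamma$, with $\bt=(1,\epsilon\sqrt\mu\,\partial_x\zeta)$. With $\chi_1=0$ and $\chi_2=1$, Bernoulli's law gives pressures $P_i$ such that
\begin{equation}\label{Bern}
\rho_i(\partial_tU_i+KU_i\cdot\nabla U_i)+K\epsilon^{-2}\chi_ie_z+\mu^{-1/2}\nabla P_i=0\quad\text{in }\Omega_i .
\end{equation}
Their mismatch on the interface, $r=\partial_x\big((P_1-P_2)|_\Gamma\big)$, is
\begin{equation}\label{res}
r[\zeta,q_1,q_2]=\partial_t\jump{\rho k}+\partial_x\zeta+\epsilon\,\partial_x\jump{\rho\big(\tfrac12|U|^2-\sqrt\mu\,U^z\partial_t\zeta\big)|_\Gamma}.
\end{equation}
The full Euler system of~\cite{DIT}, without surface tension, reads
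\[
\partial_t\zeta+\partial_xq=0,\qquad r[\zeta,q,q]=0 .
\]
Here $q$ is the flux through the lower layer. We fix $s\geq0$, an integer $N$ sufficiently large in terms of $s$, and $M,h_0,T>0$.

\begin{Definition}\label{Dmod}
A \emph{model solution of precision} $\iota\in[0,1]$ is a pair $(\ul\zeta,\ul q)$, defined on $[0,T/\epsilon]\times\TT$, such that $\partial_t\ul\zeta+\partial_x\ul q=0$, both depths are at least $h_0$, and
\[
\|(\ul\zeta,\ul q)\|_{C^N}\leq M,\qquad \|r[\ul\zeta,\ul q,\ul q]\|_{C^N}\leq M\iota .
\]
We set $\ul\chi=1_{z<\epsilon\ul\zeta}$, $\ul U=U[\ul\zeta,\ul q,\ul q]$ and $j=\jump{\ul k}-\langle\jump{\ul k}\rangle$.
\end{Definition}

Thus $j$ is the non-constant part of the slip between the layers. Smooth solutions of the model of~\cite{DIT} have precision $\mu^2$; see Section~\ref{Smodels}.

\section{Main results}\label{S3}

In the first three theorems the parameters satisfy
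\[
0<\epsilon\leq1,\qquad 0<\mu\leq1,\qquad 0<\gamma_{\min}\leq\gamma<1,\qquad 0<\delta_{\min}\leq\delta\leq\delta_{\max}.
\]
The positive constants $c,C$ depend only on these bounds and on $s,M,h_0,T$. We measure the distance from a finite energy solution to a model solution by
\[
\D(t)=\int_\Omega\rho|u-\ul U|^2+\epsilon^{-2}\int_\Omega|\chi-\ul\chi|\,|z-\epsilon\ul\zeta| .
\]
The mean interface and the flux of the solution are
\[
\zeta=\frac1\epsilon\Big(\int_{-1}^\delta\chi\,dz-1\Big),\qquad q=\int_{-1}^\delta\chi u^x\,dz .
\]
For each $x$ one has $(\int|\chi-\ul\chi|\,dz)^2\leq4\int|\chi-\ul\chi||z-\epsilon\ul\zeta|\,dz$. Hence $|(\zeta,q)-(\ul\zeta,\ul q)|_{L^2}^2\lesssim\D$.

Our constructions use the following assumption.
\begin{equation}\tag{H}\label{H}
0<\iota\leq\mu^2,\qquad \mu\leq c,\qquad \mu^{3/2}\leq c\,\epsilon,\qquad |j(0)|_{L^2}\geq h_0 .
\end{equation}
It allows the long wave regime $\epsilon\sim\mu$, the Camassa-Holm regime and large amplitudes.

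\begin{Theorem}[Existence and convergence]\label{Texist}
Let $(\ul\zeta,\ul q)$ be a model solution satisfying~\eqref{H}. There is a conservative solution on $[0,c/(\epsilon+\mu)]$ with datum $(\ul\chi,\ul U)|_{t=0}$ such that $\chi=1_{z<\epsilon\zeta}$ and, for almost every $t$,
\[
|(\zeta,q)-(\ul\zeta,\ul q)|_{H^s}+\D(t)\leq C\,\iota\,(1+K^{-1})\,t .
\]
\end{Theorem}

\begin{Theorem}[Stability]\label{Tstab}
Let $(\ul\zeta,\ul q)$ be a model solution and $\epsilon\mu\leq c$. Every finite energy solution satisfies
\[
\D(t)\leq C\Big(\D(0)+(1+t)^2\big(Kt+\sqrt{\nu t}\big)+\iota^2t^2\Big)
\]
for almost every $t\leq T/\epsilon$ such that $Kt+\sqrt{\nu t}\leq1$.
\end{Theorem}

\begin{Theorem}[Optimality]\label{Topt}
Let $(\ul\zeta,\ul q)$ be a model solution satisfying~\eqref{H}, and let
\[
t_\star=\min(K^{-1},K^{-1/3}).
\]
There is a conservative solution on $[0,t_\star]$ with datum $(\ul\chi,\ul U)|_{t=0}$ such that $\chi=1_{z<\epsilon\zeta}$, the pair $(\zeta,q)$ is bounded in $H^s$, and, for almost every $t$,
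\[
\D(t)\ \asymp\ |(\zeta,q)-(\ul\zeta,\ul q)|_{L^2}\ \asymp\ Kt(1+t)^2 .
\]
\end{Theorem}

\begin{Corollary}\label{Cor}
Consider a sequence of model solutions satisfying~\eqref{H}, with $\mu\to0$, and a sequence of times $t_1\leq T/\epsilon$. Then $\D\to0$ uniformly for $t\leq t_1$, and uniformly over all inviscid finite energy solutions with datum $(\ul\chi,\ul U)|_{t=0}$, if and only if $t_1/t_\star\to0$. For fixed $t_1>0$, this holds if and only if $\epsilon/\sqrt\mu\to0$.
\end{Corollary}

\begin{Remark}
The solutions of Theorems~\ref{Texist} and~\ref{Topt} have the same datum, and at time $t_\star$ their pairs $(\zeta,q)$ are at a distance of order one. So no model, however accurate, describes all solutions up to that time. One has $t_\star\asymp\mu^{-1/6}$ in the long wave regime, $t_\star\asymp1$ when $\epsilon\asymp\sqrt\mu$, and $t_\star\asymp\sqrt\mu$ for large amplitudes.
\end{Remark}

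Our last result concerns a light and deep upper fluid. A \emph{one-layer model solution} is defined as in Definition~\ref{Dmod}, with $r$ computed for $\gamma=0$. We assume the Rayleigh-Taylor condition
\begin{equation}\label{RT}
\epsilon\,(\ul P_2-\ul P_2|_\Gamma)\geq h_0\,(\epsilon\ul\zeta-z)\quad\text{in the lower layer }\ul\Omega_2 .
\end{equation}
It holds when $\epsilon\mu$ is small. By the maximum principle it also holds, for some $h_0>0$, for any smooth exact solution on a compact time interval.

\begin{Theorem}[Light upper fluid]\label{Tair}
Let $0<\epsilon,\mu\leq1$, $0\leq\gamma<1$ and $\delta\geq\mu^{-1/2}$. Let $(\ul\zeta,\ul q)$ be a one-layer model solution satisfying~\eqref{RT}. Consider a finite energy solution with $\chi^0=\ul\chi(0)$, $u^0=\ul U_2(0)$ in the lower layer, and $\int_\Omega|u^0|^2\leq M$. For almost every $t\leq T/\epsilon$,
\[
\int_{\ul\Omega_2}\chi|u-\ul U_2|^2+\epsilon^{-2}\int_\Omega|\chi-\ul\chi||z-\epsilon\ul\zeta|\leq C\Big(\gamma(1+Kt)(1+t)^2+\nu t+\iota^2t^2\Big),
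\]
where $C$ depends only on $M,h_0,T$.
\end{Theorem}

\begin{Remark}
The error is small on the whole nonlinear time scale when $\gamma\ll\epsilon^2\sqrt\mu$ and $\nu,\iota\ll\epsilon$. Taking $\epsilon=\mu=1$ and $\iota=0$, we find that two-fluid solutions converge to any smooth periodic water wave at the rate $\sqrt{\gamma+\nu}$. For $\gamma=\nu=0$ this is a weak-strong uniqueness statement for water waves.
\end{Remark}

\section{Preliminary results}\label{S4}

\subsection{Potential flows}

\begin{Lemma}\label{Lpot}
Let $\zeta$ be bounded in $C^N$, with $h_1,h_2\geq h_0/2$.
\begin{enumerate}
\item[(i)] In flattened coordinates, $\Psi_i$ is linear in $q_i$ and depends smoothly on $\epsilon\zeta$. This map and its differentials are bounded uniformly in $\mu$, with a finite loss of derivatives. For bounded $q_i$ one has $U_i=O(1)$, $U_i^z=O(\sqrt\mu)$ and $\nabla U_i=O(\sqrt\mu)$.
\item[(ii)] One has $k_2=q_2+\eta\,n_2[\zeta]q_2$ and $k_1=-q_1/\delta+\eta\,n_1[\zeta]q_1$. The linear operators $n_i[\zeta]$ and their differentials in $\zeta$ are bounded in the same sense.
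\item[(iii)] Let $\mathcal L[\zeta]q=\jump{\rho k}$, computed with $q_1=q_2=q$. Then $\mathcal L[\zeta]$ is invertible, and $|\mathcal L[\zeta]^{-1}f|_{H^n}\lesssim|f|_{H^n}$ for $n\leq N-2$.
\end{enumerate}
The statements on the lower layer do not depend on $\gamma$ or $\delta$.
\end{Lemma}

\begin{proof}
The argument is standard; see~\cite[Chapter~2]{Lannes}. Let $\mathsf z$ be the distance to the wall of $\Omega_i$, and take $\mathsf z/h_i$ as vertical coordinate. Then~\eqref{Laplace} becomes $\nabla\cdot A\nabla\Psi_i=0$, where $A$ is uniformly elliptic and is a smooth function of $\mathsf z/h_i$, $\epsilon\zeta$ and $\epsilon\sqrt\mu\,\partial_x\zeta$. The energy estimate and the vertical Poincar\'e inequality bound $\Psi_i$ and $\nabla\Psi_i$ in $L^2$, uniformly in $\mu$, also in the presence of a source term. Differentiation in $x$, or with respect to $\zeta$, gives a problem of the same form. Vertical derivatives are then read from the equation. Since $\partial_z^2\Psi_i=-\mu\partial_x^2\Psi_i$, this proves (i).

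Let $\bar u_i=(-1)^iq_i/h_i$ be the mean velocities. The same estimates give
\begin{equation}\label{expand}
(-1)^i\Psi_i=\mathsf z\,\bar u_i+\tfrac\mu6\,\mathsf z\,(h_i^2-\mathsf z^2)\,\partial_x^2\bar u_i+O(\mu^2),
\end{equation}
because the polynomial on the right has the correct boundary values and solves the equation up to $O(\mu^2)$. This implies (ii).

For (iii), find $\Psi\in H^1_0(\Omega)$ such that $\int_\Omega\rho\nabla\Psi\cdot\nabla\Phi=\int_\TT f\,\Phi|_\Gamma$ for all $\Phi\in H^1_0(\Omega)$. Then $q=\Psi|_\Gamma$ solves $\mathcal L[\zeta]q=f$. We have $|\Phi|_\Gamma|_{L^2}\lesssim\|\partial_z\Phi\|_{L^2}$, so the bound follows by differentiating in $x$ in flattened coordinates.
\end{proof}

Suppose that $\partial_t\zeta+\partial_xq=0$. We use the coordinate $y=z-\epsilon\zeta$, and write $\tp_t,\tp_x$ for derivatives at fixed $y$. For $V=\nabla^\perp\Psi$,
\begin{equation}\label{coord}
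V=(\partial_y\Psi)\,\bt-\sqrt\mu\,(\tp_x\Psi)\,e_z,\qquad
\partial_t+KV\cdot\nabla=\tp_t+\epsilon V^x\tp_x+\epsilon\,\tp_x(q-\Psi)\,\partial_y .
\end{equation}
In particular $V$ transports the interface when $\Psi=q$ on $\Gamma$.

\subsection{The classical models}\label{Smodels}
Insert~\eqref{expand} in~\eqref{res}. If $\partial_t\zeta+\partial_xq=0$, we obtain
\begin{multline*}
r[\zeta,q,q]=\partial_t\jump{\rho\big(\bar u-\tfrac\mu{3h}\partial_x(h^3\partial_x\bar u)\big)}+\partial_x\zeta\\
+\epsilon\,\partial_x\jump{\rho\big(\tfrac12\bar u^2-\tfrac\mu2(h\partial_x\bar u)^2-\tfrac{\mu\bar u}{3h}\partial_x(h^3\partial_x\bar u)\big)}+O(\mu^2).
\end{multline*}
The explicit terms form the Green-Naghdi equation of~\cite[Section~4.1]{DIT}, up to the choice of units. Hence uniformly smooth solutions of the shallow water system have precision $\mu$. Those of any system which agrees with the Green-Naghdi system up to $O(\mu^2)$ have precision $\mu^2$.

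In the Camassa-Holm regime, the model of~\cite{DIT} is such a system, by the computation in Section~4.2 of that paper. It has uniformly smooth solutions on $[0,T/\epsilon]$ by~\cite[Theorem~3.2]{DIT}, whose proof is unchanged on $\TT$. For $\epsilon\sim1$, precision $\mu^2$ is reached by adding to a strictly hyperbolic shallow water solution its first corrector in $\mu$.

\subsection{The slip}

\begin{Lemma}\label{Lslip}
Assume that $\iota\leq\eta$ and $|j(0)|_{L^2}\geq h_0$. Then $j=\partial_tJ+O(\eta)$ with $J=O(1)$. Moreover there are $c_\star,\theta_0>0$ such that
\[
\int_{t/2}^t|j|_{L^2}^2\geq c_\star t\qquad\text{whenever }\eta t\leq\theta_0 .
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{Lpot}(ii),
\[
(1+\gamma/\delta)\partial_t\ul q+\partial_x\ul\zeta=O(\eta),\qquad j=(1+1/\delta)(\ul q-\langle\ul q\rangle)+O(\eta).
\]
The first claim follows from $\ul q-\langle\ul q\rangle=-\partial_t\partial_x^{-1}(\ul\zeta-\langle\ul\zeta\rangle)$.

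Since $\partial_tj=O(1)$, the second claim holds for $t\leq t_0$, with a uniform $t_0>0$. If $t\geq t_0$, then $\eta(1+t)\lesssim\theta_0$. On $[0,t]$, $j$ is therefore within $O(\theta_0)$ in $L^2$ of a solution $j_0$ of the linear wave equation. Now
\[
\inf_{\Lambda>0,\ \beta\in\mathbb R}\ \frac1\Lambda\int_{\Lambda/2}^\Lambda(\cos\tau+\beta\sin\tau)^2\,d\tau>0,
\]
as one checks by considering the limits $\Lambda\to0$ and $\Lambda\to\infty$. Applied to each Fourier mode, this gives $\int_{t/2}^t|j_0|_{L^2}^2\gtrsim t\,|j_0(0)|_{L^2}^2$. We conclude by taking $\theta_0$ small.
\end{proof}

\section{Energy estimates}\label{S5}

In this section $(\chi,u)$ is a finite energy solution. The symbols $\zeta,q,\Gamma,y,\Psi_i,U_i,P_i,r$ refer to the model solution.

\subsection{The relative energy}

\begin{Lemma}\label{Lrel}
Let $V$ be Lipschitz with values in $\V$. Set $D_t=\partial_t+KV\cdot\nabla$ and assume that $D_t\ul\chi=0$. Let $\Pi_1,\Pi_2$ have bounded periodic gradients, and assume that $\Theta=(\Pi_1-\Pi_2)/\epsilon$ is periodic and Lipschitz. Define $u'=u-V$ and
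\[
\cH=\int_\Omega\tfrac12\rho|u'|^2+(\chi-\ul\chi)\Theta,\qquad g_i=\rho_iD_tV+K\epsilon^{-2}\chi_ie_z+\mu^{-1/2}\nabla\Pi_i .
\]
Then, for almost every $t$,
\[
\big[\cH\big]_0^t\leq\int_0^t\!\!\int_\Omega-K\rho\,u'\cdot(u'\cdot\nabla)V+(\chi-\ul\chi)D_t\Theta-u'\cdot\big(\chi g_2+(1-\chi)g_1\big)+\frac\nu4|\nabla V|^2 .
\]
\end{Lemma}

\begin{proof}
Start from~\eqref{W3}, and express the change of potential energy by~\eqref{W1} with the test function $z$. Subtract~\eqref{W2}. Add the transport equation for $\rho$, tested with $\frac12|V|^2$. Since $S:\nabla V-\nu^{-1}|S|^2\leq\frac\nu4|\nabla V|^2$, we get
\[
\Big[\int\tfrac12\rho|u'|^2\Big]_0^t\leq\int_0^t\!\!\int-K\rho\,u'\cdot(u'\cdot\nabla)V-u'\cdot(\rho D_tV+K\epsilon^{-2}\chi e_z)+\frac\nu4|\nabla V|^2 .
\]
By~\eqref{W1} and $D_t\ul\chi=0$,
\[
\Big[\int(\chi-\ul\chi)\Theta\Big]_0^t=\int_0^t\!\!\int(\chi-\ul\chi)D_t\Theta+\mu^{-1/2}\chi\,u'\cdot\nabla(\Pi_1-\Pi_2).
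\]
Add the two relations and use $\int u'\cdot\nabla\Pi_1=0$.
\end{proof}

\subsection{Choice of the test fields}
We treat two cases together. The parameter $\ell$ is independent of time, and $c_1\leq1$ is a small constant.
\begin{enumerate}
\item[(a)] The setting of Theorem~\ref{Tstab}, with $0<\ell\leq c_1$.
\item[(b)] The setting of Theorem~\ref{Tair}, with $c_1\leq\ell\leq c_1\mu^{-1/2}$. Here we put $\Psi_1=P_1=0$.
\end{enumerate}
We choose $c_1$ so that $2\ell\leq h_1$ in both cases.

Let $\phi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $V=\nabla^\perp\Psi$, where $\Psi=\Psi_2$ for $y\leq0$ and
\[
\Psi=q+\phi(y/\ell)\,y\,U_2^x|_\Gamma+\big(1-\phi(y/\ell)\big)(\Psi_1-q)\qquad\text{for }y\geq0 .
\]
Then $V$ is Lipschitz, belongs to $\V$ and transports $\ul\chi$. It equals $U_2$ for $y\leq0$ and $U_1$ for $y\geq2\ell$. The function $\Psi-q$ and its derivatives $\tp_t,\tp_x$ are $O(|y|)$. In the zone $\ell\leq y\leq2\ell$, each of the first two $y$-derivatives costs a factor $1/\ell$. By~\eqref{coord} and Lemma~\ref{Lpot}(i),
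\begin{equation}\label{Vb}
|V|+|D_tV|\lesssim1,\qquad |\nabla V|\lesssim\sqrt\mu+\ell^{-1}1_{\ell\leq y\leq2\ell},\qquad \int_\Omega|\nabla V|^2\lesssim\ell^{-1}.
\end{equation}
The acceleration $D_tV$ is continuous across $\Gamma$, because $D_t$ is tangent to it. It is uniformly Lipschitz in $y$ for $0\leq y\leq\ell_1=\min(\ell,1)$.

Let $\pi=P_1|_\Gamma$ and $\beta=\sqrt\mu\,D_tV^z|_\Gamma=O(\mu)$. We define
\[
\Pi_1=\begin{cases}P_1,&y\geq0,\\ \pi,&y\leq0,\end{cases}\qquad
\Pi_2=\begin{cases}\pi-y/\epsilon-\beta\min(y,1),&y\geq0,\\ P_2-P_2|_\Gamma+\pi,&y\leq0.\end{cases}
\]

\begin{Proposition}\label{Pen}
In cases (a) and (b) one has $\cH\asymp\int\rho|u-V|^2+\epsilon^{-2}\int|\chi-\ul\chi||y|$, and
\[
\cH(t)\lesssim e^{C(\epsilon+K/\ell)t}\Big(\cH(0)+(\iota^2+\gamma\ell)\,t^2+\nu t/\ell\Big).
\]
\end{Proposition}

\begin{proof}
By the vertical component of~\eqref{Bern}, $\epsilon^2\Theta=y+\epsilon\mu\Theta'$, where
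\[
|\Theta'|+|\tp_t\Theta'|+|\tp_x\Theta'|\lesssim|y|,\qquad |\partial_y\Theta'|\lesssim1 .
\]
Thus $\epsilon^2\Theta/y\asymp1$. In case (a) this follows from the smallness of $\epsilon\mu$. In case (b) it follows from~\eqref{RT}, which also gives $1+\epsilon\beta\geq h_0$. Since $\chi-\ul\chi$ has the sign of $y$, the first claim follows. In particular
\begin{equation}\label{vol}
\int_\Omega\chi\,y_++\int_\Omega(1-\chi)\,y_-\lesssim\epsilon^2\cH .
\end{equation}
By~\eqref{coord} we also have $|D_t\Theta|\lesssim\epsilon|\Theta|$. Together with~\eqref{Vb}, this bounds the first two terms in Lemma~\ref{Lrel} by $C(\epsilon+K/\ell)\cH$. The last term is $O(\nu/\ell)$.

\medskip\noindent\emph{Heavy fluid.} For $y<0$, equation~\eqref{Bern} gives $g_2=re_x$. The field $g_2$ is continuous across $\Gamma$, uniformly Lipschitz in $y$ on $[0,\ell_1]$, and bounded for $y\geq\ell_1$. Hence
\[
|g_2|\lesssim\iota\,1_{y\leq1}+\sqrt{y_+/\ell_1}.
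\]
The Cauchy-Schwarz inequality and~\eqref{vol} give
\[
\int\chi|u'||g_2|\lesssim\iota\sqrt\cH+\epsilon\,\ell_1^{-1/2}\,\cH .
\]

\noindent\emph{Light fluid.} We have $g_1=0$ for $y\geq2\ell$, and $|g_1|\lesssim\gamma$ elsewhere. By~\eqref{vol}, $\int_{y\leq2\ell}(1-\chi)\lesssim\ell+\epsilon^2\cH/\ell$. Since $\gamma(1-\chi)\leq\rho$,
\[
\int(1-\chi)|u'||g_1|\lesssim\sqrt{\gamma\ell}\,\sqrt\cH+\epsilon\,\ell^{-1/2}\,\cH .
\]

We have $\epsilon\ell_1^{-1/2}\leq\epsilon+K/\ell$. Altogether,
\[
\cH(t)\leq\cH(0)+C\int_0^t\Big((\epsilon+K/\ell)\cH+(\iota+\sqrt{\gamma\ell})\sqrt\cH+\nu/\ell\Big).
\]
Bound the middle term by $\cH/t+(\iota^2+\gamma\ell)t$, where $t$ is the final time, and apply Gronwall's lemma.
\end{proof}

\section{Construction of the turbulent layer}\label{S6}

We now build a smooth interface and a mean flow which solve the Euler equations up to a Reynolds stress. The mean flow loses energy through a friction between the layers, and this energy must exceed the size of the stress.

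Let $(\ul\zeta,\ul q)$ be a model solution as in Lemma~\ref{Lslip}, and let $\theta\leq\min(\theta_0,T)$ be small. \emph{The implicit constants in this section do not depend on $\theta$.} The friction coefficient is a positive function $b(t)$ with
\[
0\leq b'\leq b,\qquad b(t)\leq4b(t/2).
\]
We set
\[
B=t\,b(t),\qquad \ell=\frac{\theta Kt}{1+Kt},\qquad \alpha=\frac{b\min(t,1)}{\ell}.
\]
Here $\ell$ is the thickness of the layer, $\alpha$ will bound its velocity, and $B$ is the size of the energy extracted from the wave. We assume that, on $[0,t_1]$,
\begin{equation}\label{cond}
\eta\leq\theta K,\qquad \eta t\leq\theta,\qquad \iota\leq\theta\min(1,K)\,b,\qquad B\leq\theta,\qquad \ell\alpha^2\leq\theta B .
\end{equation}
Note that $\sqrt\mu=\epsilon/K\leq\theta$, $\ell\alpha\leq B$ and $t\ell'\leq\ell$. Let $\E_0=\E(\ul\chi,\ul U)|_{t=0}$.

\begin{Proposition}\label{Psub}
If $\theta$ is small enough, there are a pair $(\zeta,q)$, a bounded field $v$ and a bounded symmetric trace-free tensor $R^\circ$, continuous for $t>0$, with the following properties. We write $\chi=1_{z<\epsilon\zeta}$.
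\begin{enumerate}
\item[(i)] One has $\partial_t\zeta+\partial_xq=0$, $\ (\zeta,q)-(\ul\zeta,\ul q)=O(B)$, and $\zeta-\ul\zeta=O(tB)$.
\item[(ii)] The field $v\in\V$ is $C^1$ in each layer for $t>0$, its stream function equals $q$ on $\Gamma$, and $v(t)\to\ul U(0)$ in $L^2$ as $t\to0$.
\item[(iii)] With $D_t=\partial_t+Kv\cdot\nabla$ and $F=\rho D_tv+K\epsilon^{-2}\chi e_z$, one has
\[
\int_\Omega F\cdot V=K\int_\Omega R^\circ:\nabla V\qquad\text{for all smooth }V\in\V .
\]
\item[(iv)] One has $\int_\Omega|R^\circ|\lesssim\theta B$ and $\E_0-\E(\chi,v)\asymp B$.
\end{enumerate}
\end{Proposition}

The proof occupies the rest of the section.

\subsection{The interface and the flux}
Define the momentum given to the lower fluid by
\[
m=-\int_0^tb\,j\,dt' .
\]
Then $\partial_tm$ and $\partial_t^2m$ are $O(b)$, and $m=O(B)$. For $t\geq1$ we integrate by parts, using $j=\partial_tJ+O(\eta)$, and find $m=O(b+\eta B)=O(b)$. Hence
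\begin{equation}\label{mb}
m=O(b\min(t,1))=O(\ell\alpha).
\end{equation}
Let $(\zeta',q')$ be the response of the linear wave system, with zero data:
\begin{equation}\label{wave}
\partial_t\zeta'+\partial_xq'=0,\qquad (1+\gamma/\delta)\,\partial_tq'+\partial_x\zeta'=(1+1/\delta)\,\partial_tm .
\end{equation}
Let $\varphi(t)$ be smooth, equal to $1$ near $0$ and to $0$ for $t\geq1$. For a function $f(x)$ to be chosen, put $q''=t\varphi(t)f$ and $\zeta''=-\int_0^t\partial_xq''$. We set
\[
\zeta=\ul\zeta+\zeta'+\zeta'',\qquad q=\ul q+q'+q'',\qquad q_i=q-m/\rho_i,
\]
and we write $U=U[\zeta,q_1,q_2]$ and $r=r[\zeta,q_1,q_2]$.

By Lemma~\ref{Lpot}(ii) and~\eqref{res},
\[
r=\partial_t(q_2+\gamma q_1/\delta)+\partial_x\zeta+\eta\,\mathcal N,
\]
where
\[
\mathcal N=\partial_t\jump{\rho\,n[\zeta]q}+\mathcal N'(\zeta,\partial_xq,q_1,q_2),
\]
with $\jump{\rho\,n[\zeta]q}=n_2[\zeta]q_2-\gamma n_1[\zeta]q_1$ and $\mathcal N'$ smooth and uniformly bounded. Equation~\eqref{wave} cancels the contribution of $(\zeta',q',m)$ to the linear part. Thus
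\begin{equation}\label{req}
r=\ul r+(1+\gamma/\delta)\,\partial_tq''+\partial_x\zeta''+\eta\,(\mathcal N-\ul{\mathcal N}),
\end{equation}
where $\ul r$ and $\ul{\mathcal N}$ correspond to the model solution.

At $t=0$, the perturbation changes only the derivatives $\partial_tq_i$. For $f=0$, \eqref{req} gives $r(0)=O(\iota+\eta b(0))$. By~\eqref{res}, the term $q''$ adds $\mathcal L[\ul\zeta(0)]f$ to $r(0)$. Lemma~\ref{Lpot}(iii) therefore provides
\[
f=O(\iota+\eta b(0))\qquad\text{such that}\qquad r(0)=0 .
\]

In particular $f=O(b(0))$. By Duhamel's formula, the perturbations of $\zeta,q,q_1,q_2$ are $O(B)$, and their first two time derivatives are $O(b+B)$. This proves (i), and both depths remain larger than $h_0/2$. The expressions $\mathcal N$ and $\partial_t\mathcal N$ are affine in the time derivatives of $q_1,q_2,\partial_xq$, with bounded coefficients, since $\partial_t\zeta=-\partial_xq=O(1)$. So~\eqref{req} shows that $r$ and $\partial_tr$ are $O(\iota+\eta b+\eta B)$. Using $r(0)=0$ for $t\leq1$, we obtain
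\begin{equation}\label{rb}
r=O\big(\iota\min(t,1)+\eta B\big).
\end{equation}

\subsection{The mean flow}
Let $\phi$ be smooth on $[0,\infty)$, supported in $[0,1]$, with $\phi(0)=1$. With $y=z-\epsilon\zeta$, we define in each layer
\[
v=U+W,\qquad W=\nabla^\perp\Xi,\qquad \Xi=\rho^{-1}m\,\phi(|y|/\ell).
\]
The stream function $\Psi_i+\Xi$ equals $q$ on both sides of $\Gamma$ and vanishes on the walls. So $v\in\V$, and $v$ transports $\chi$. By~\eqref{mb},
\[
W=O(\alpha),\qquad \partial_yW=O(\alpha/\ell),\qquad \int_\Omega|W|^2\lesssim\ell\alpha^2\leq\theta B .
\]
As $\alpha$ stays bounded when $t\to0$, this proves (ii). From here on, the bounds $O(\cdot)$ also hold after applying $\tp_x$.

Set $\tau=\tp_t\big(m\,\phi(|y|/\ell)\big)$. This function is continuous across $\Gamma$ and supported in $|y|\leq\ell$. It satisfies
\[
\tau|_\Gamma=\partial_tm,\qquad \tau=O(b),\qquad \partial_y\tau=O(b/\ell).
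\]
For $|y|\leq\ell$ we have $\Psi_i+\Xi-q=O(\ell(1+\alpha))$. Hence~\eqref{coord} gives
\begin{equation}\label{DW}
\rho D_tW=(\partial_y\tau)\,\bt+O(\kappa)1_{|y|\leq\ell},\qquad \kappa:=b+\epsilon\alpha(1+\alpha).
\end{equation}
By Lemma~\ref{Lpot}(i), $KW\cdot\nabla U=O(\epsilon\alpha)1_{|y|\leq\ell}$.

Let $P=P_1$ in $\Omega_1$ and $P=P_2+(P_1-P_2)|_\Gamma$ in $\Omega_2$. This function is continuous across $\Gamma$, and~\eqref{Bern} gives
\begin{equation}\label{force}
F+\mu^{-1/2}\nabla P=r\chi e_x+\rho\,(D_tW+KW\cdot\nabla U)=r\chi e_x+(\partial_y\tau)\,\bt+F',
\end{equation}
with $F'=O(\kappa)1_{|y|\leq\ell}$.

\subsection{The Reynolds stress}
Let $V=\nabla^\perp\Phi\in\V$ be smooth. By~\eqref{coord}, any field $Y$ supported in $|y|\leq\ell$ satisfies
\[
\int Y\cdot V=\int(Y\cdot\bt)\,\partial_z\Phi+\sqrt\mu\,(\tp_xY^z)\,\Phi .
\]
Apply this to the last two terms of~\eqref{force}, and integrate by parts in $y$ the terms containing $\partial_y\tau$. There is no boundary term, since $\tau$ is continuous. We get
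\[
\int F\cdot V=\int-|\bt|^2\tau\,\partial_z^2\Phi+f_1\,\partial_z\Phi+f_0\,\Phi,
\]
where $f_1=r\chi+O(\kappa)1_{|y|\leq\ell}$ and $f_0=O(\kappa)1_{|y|\leq\ell}$.

Let $G$ be the Dirichlet Green function of $\partial_z^2$ on $(-1,\delta)$. Then
\[
\int F\cdot V=\int\Sigma\,\partial_z^2\Phi,\qquad \Sigma(z')=-|\bt|^2\tau+\int_{-1}^\delta\big(f_1\partial_zG+f_0G\big)(z,z')\,dz .
\]
The kernels $G$ and $\partial_zG$ are bounded. They are smooth up to the diagonal on each side, where $\partial_zG$ has a constant jump. Therefore $\Sigma$ is continuous for $t>0$, and by~\eqref{rb}
\begin{equation}\label{Sb}
|\Sigma|+|\tp_x\Sigma|\lesssim b\,1_{|y|\leq\ell}+\iota t+\eta B+\ell\kappa .
\end{equation}
We define
\[
R^\circ_{12}=R^\circ_{21}=K^{-1}\Sigma,\qquad R^\circ_{11}=-R^\circ_{22}=\frac{\sqrt\mu}{2K}\,\partial_x\int_{-1}^z\Sigma\,dz' .
\]
Then $R^\circ:\nabla V=2\sqrt\mu\,R^\circ_{11}\partial_x\partial_z\Phi+R^\circ_{12}(\partial_z^2-\mu\partial_x^2)\Phi$. Since $\partial_x\Phi=0$ on the walls,
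\[
\int\Sigma\,\partial_x^2\Phi=\int\Big(\partial_x\int_{-1}^z\Sigma\Big)\partial_x\partial_z\Phi ,
\]
and (iii) follows. Writing the inner integral in the variable $y$, we see that its $x$-derivative is continuous and is also bounded by the right-hand side of~\eqref{Sb}. By~\eqref{cond},
\[
\int_\Omega|R^\circ|\lesssim K^{-1}(\ell b+\iota t+\eta B)+\sqrt\mu\,(\ell\alpha+\ell\alpha^2)\lesssim\theta B .
\]

\subsection{The energy}
Since $v$ is divergence-free and transports $\chi$,
\[
\frac d{dt}\E(\chi,v)=\int F\cdot v,\qquad \frac d{dt}\int\tfrac12\rho|W|^2=\int\rho W\cdot D_tW .
\]
By~\eqref{force},
\begin{equation}\label{power}
\frac d{dt}\Big(\E(\chi,v)-\int\tfrac12\rho|W|^2\Big)=\int_\TT rq+\int\rho\,U\cdot D_tW+K\int\rho\,v\cdot(W\cdot\nabla)U .
\end{equation}
The last term is $O(\ell\kappa)$. For $|y|\leq\ell$ we have $U_i\cdot\bt=k_i+O(\ell)$. So~\eqref{DW} gives
\[
\int\rho\,U\cdot D_tW=\int_\TT\jump{k}\,\partial_tm+O(\ell\kappa)=-b\,|j|_{L^2}^2+O(bB+\ell\kappa).
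\]
By~\eqref{cond} and~\eqref{rb},
\[
\int_0^t\big(|r|+bB+\ell\kappa\big)\lesssim\iota t+\eta tB+B^2+\ell B+\epsilon tB\lesssim\theta B .
\]
Therefore
\[
\E_0-\E(\chi,v)=\int_0^tb\,|j|_{L^2}^2+O(\theta B).
\]
By Lemma~\ref{Lslip}, the integral lies between $c_\star B/4$ and $CB$. Taking $\theta$ small proves (iv), and completes the proof of Proposition~\ref{Psub}.\qed

\section{Proof of existence, stability and optimality}\label{S7}

\subsection{Exact solutions}

\begin{Proposition}\label{Pexact}
Assume~\eqref{cond} with $\theta$ small enough. There is a conservative solution on $[0,t_1]$ with datum $(\ul\chi,\ul U)|_{t=0}$ whose interface and flux are the functions $\zeta,q$ of Proposition~\ref{Psub}. For almost every $t$,
\[
\D(t)\ \asymp\ |(\zeta,q)-(\ul\zeta,\ul q)|_{L^2}\ \asymp\ |(\zeta,q)-(\ul\zeta,\ul q)|_{H^s}\ \asymp\ B .
\]
\end{Proposition}

\begin{proof}
\emph{Construction.} Let $|R^\circ|$ denote the operator norm. By Proposition~\ref{Psub}(iv), the function
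\[
e(t)=\frac1{|\Omega|}\Big(\E_0-\E(\chi,v)-\int_\Omega|R^\circ|\Big)
\]
is positive for $t>0$. The tensor $R=R^\circ+(|R^\circ|+e)\,\mathrm{Id}$ is then bounded, continuous and positive definite. It satisfies
\begin{equation}\label{budget}
\E(\chi,v)+\tfrac12\int_\Omega\tr R=\E_0 .
\end{equation}
By Proposition~\ref{Psub}(ii) and (iii), $(\chi,v)$ satisfies~\eqref{W1}, and it satisfies~\eqref{W2} with $S=0$ and with $\rho v\otimes v$ replaced by $\rho v\otimes v+R$.

Apply Lemma~\ref{Lci} to $(v,R/\rho_i)$ in the open set $\{0<t<t_1,\ (x,z)\in\Omega_i(t)\}$. We obtain $(w_i,S_i)$ for $i=1,2$, and we put $u=v+w_1+w_2$. Then $u\in\V$, and
\[
\rho u\otimes u=\rho v\otimes v+R+\rho_1S_1+\rho_2S_2 .
\]
Since $\chi(w_1+w_2)=w_2$ is divergence-free, \eqref{W1} holds for $(\chi,u)$. Adding the equations $\rho_i(\partial_tw_i+K\nabla\cdot S_i)=0$, which hold across $t=0$, gives~\eqref{W2}. All fields are bounded, so these identities extend from smooth to Lipschitz test functions. Taking the trace above and using~\eqref{budget} gives $\E(\chi,u)=\E_0$. The stream function of $w_i$ belongs to $H^1_0(\Omega_i)$ for almost every $t$, so the flux of $u$ is $q$.

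\medskip\noindent\emph{Distance to the model.} Let $U^\star=U[\zeta,q,q]$, and let
\[
\E[\zeta,q]=\E(\chi,U^\star)=\tfrac12\int_\TT\zeta^2+q\,\mathcal L[\zeta]q .
\]
In each layer, the stream functions of $u-U^\star$ and $v-U^\star$ vanish on the boundary. These two fields are therefore orthogonal to $U^\star$. Hence
\begin{equation}\label{orth}
\tfrac12\int\rho|u-U^\star|^2=\E_0-\E[\zeta,q]\geq\E_0-\E(\chi,v)\gtrsim B .
\end{equation}
The identity~\eqref{power} with $W=0$ applies to the model solution. It gives $\E[\ul\zeta,\ul q]=\E_0+O(\iota t)=\E_0+O(\theta B)$. By Lemma~\ref{Lpot}, $\E[\cdot]$ is Lipschitz for the $H^n$ norm on the bounded sets under consideration, for a fixed $n$. So
\[
B\lesssim\E[\ul\zeta,\ul q]-\E[\zeta,q]\lesssim|(\zeta,q)-(\ul\zeta,\ul q)|_{H^n}\lesssim B .
\]
The difference is also $O(B)$ in $H^{2n}$ and in $H^s$. Interpolation between $L^2$ and $H^{2n}$ shows that its $L^2$ norm is at least of order $B$.

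These bounds also show that the left-hand side of~\eqref{orth} is of order $B$. Next, $U^\star-\ul U$ is $O(1)$ between the two interfaces and $O(B)$ elsewhere. By Proposition~\ref{Psub}(i),
\[
\int|U^\star-\ul U|^2\lesssim B^2+\epsilon tB\lesssim\theta B .
\]
The second term of $\D$ equals $\frac12|\zeta-\ul\zeta|_{L^2}^2=O(\theta B)$. Hence $\D\asymp B$.
\end{proof}

We now fix $\theta\leq1/4$ as in Proposition~\ref{Pexact}, and take $c\leq\theta^3$ in~\eqref{H}. Then $\mu\leq c\min(1,K)$, so that
\[
\eta\leq(\sqrt c+c)K\leq\theta K,\qquad \iota\leq c^2\min(1,K)^2 .
\]
The last condition in~\eqref{cond} reads $b\min(t,1)^2\leq\theta\,t\ell$, and we have $\ell\geq\frac\theta2\min(Kt,1)$.

\begin{proof}[Proof of Theorem~\ref{Texist}]
Take the constant $b=\iota/(\theta\min(1,K))$ and $t_1=\theta/\eta$. Then $b\leq\mu\leq\eta$, so $B\leq\theta$. Also $b\leq\frac12\theta^2\min(1,K)$, while $t\ell\geq\frac\theta2\min(1,K)\min(t,1)^2$. Thus~\eqref{cond} holds, and Proposition~\ref{Pexact} gives the result.
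\end{proof}

\begin{proof}[Proof of Theorem~\ref{Topt}]
Take $b=\frac14\theta^2K(1+t^2)$ and $t_1=t_\star$. For $t\leq t_\star$ we have $Kt\leq1$ and $Kt^3\leq1$. Hence $\eta t\leq\theta$ and $B\leq\theta$. The condition on $\iota$ holds since $c^2\leq\theta^3/4$. Finally,
\[
b\min(t,1)^2\leq\tfrac12\theta^2Kt^2\leq\theta\,t\ell .
\]
Thus~\eqref{cond} holds, and $B\asymp Kt(1+t)^2$.
\end{proof}

\subsection{Arbitrary solutions}

\begin{proof}[Proof of Theorem~\ref{Tstab}]
Fix $t$, and apply Proposition~\ref{Pen} in case (a) with
\[
\ell=c_1\big(Kt+\sqrt{\nu t}\big).
\]
The exponential factor is bounded, and $\nu t/\ell\lesssim\sqrt{\nu t}$. The field $V-\ul U$ is bounded and supported in $0\leq y\leq2\ell$. Therefore $\D\lesssim\cH+\ell$ and $\cH(0)\lesssim\D(0)+\ell$, which gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
For $t=\sigma t_\star$ with $\sigma\leq1$, we have $\sigma^3\leq Kt(1+t)^2\leq4\sigma$. Moreover $\iota t_\star\to0$, since $K\geq\mu$. The claim follows from Theorems~\ref{Tstab} and~\ref{Topt}.
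\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tair}]
Fix $t\leq T/\epsilon$, and apply Proposition~\ref{Pen} in case (b) with
\[
\ell=c_1\min\big(\mu^{-1/2},1+Kt\big).
\]
Then $Kt/\ell\leq\max(1,T)/c_1$, so the exponential factor is bounded. At $t=0$ we have $\chi=\ul\chi$ and $u=V$ in the lower layer. Since $V$ is bounded and vanishes for $y\geq2\ell$, this gives $\cH(0)\lesssim\gamma\ell$. Hence
\[
\cH(t)\lesssim\gamma\ell(1+t)^2+\nu t+\iota^2t^2 ,
\]
and $\cH$ controls the left-hand side in the theorem.
\end{proof}

\appendix
\section{Convex integration}\label{SA}

We use the following result of Chiodaroli, De Lellis and Kreml~\cite[Lemma~3.7]{CDK}, which is based on~\cite{DLS}. We state it in the variables $(Kt,x/\sqrt\mu,z)$ of the present paper.

\emph{Let $v_Q\in\mathbb R^2$, let $R_Q$ be a positive definite symmetric matrix, and let $Q\subset\mathbb R^3$ be open. There are a bounded vector field $w$ and a bounded symmetric trace-free tensor $S$, vanishing outside $Q$, such that}
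\begin{equation}\label{lin}
\nabla\cdot w=0,\qquad \partial_tw+K\nabla\cdot S=0
\end{equation}
\emph{in the whole space-time, and $(v_Q+w)^{\otimes2}=v_Q^{\otimes2}+R_Q+S$ almost everywhere in $Q$.}

The version with variable coefficients is well known~\cite{DLS,Sz}. We deduce it in the form that we need.

\begin{Lemma}\label{Lci}
Let $\mathcal U\subset\mathbb R\times\TT\times\mathbb R$ be bounded and open. Let $v$ and $R$ be bounded and continuous on $\mathcal U$, with $R$ symmetric and positive definite. There is a bounded solution $(w,S)$ of~\eqref{lin}, with $S$ symmetric and trace-free, which vanishes outside $\mathcal U$ and satisfies
\[
(v+w)^{\otimes2}=v^{\otimes2}+R+S\qquad\text{almost everywhere in }\mathcal U .
\]
Moreover $w$ is a limit in $L^2$ of fields $\nabla^\perp\Phi_n$ with $\Phi_n\in C_c^\infty(\mathcal U)$.
\end{Lemma}

\begin{proof}
We construct smooth solutions $(w_n,S_n)$ of~\eqref{lin}, compactly supported in $\mathcal U$ and starting from $(0,0)$, such that
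\[
R_n:=R+S_n+v^{\otimes2}-v_n^{\otimes2}>0,\qquad v_n:=v+w_n .
\]
Taking the trace shows that $v_n$ and $R_n$, hence also $S_n$, are bounded uniformly in $n$.

Given $(w_n,S_n)$, choose a compact subset of $\mathcal U$ which carries most of $\int\tr R_n$. Cover it, up to a null set, by finitely many small disjoint cubes $Q$. Let $v_Q$ and $R_Q$ be the values of $v_n$ and $R_n/2$ at the centre of $Q$. Apply the result above in a slightly smaller cube, and mollify. This gives a smooth solution $(w',S')$ of~\eqref{lin} with compact support in $Q$. By convexity,
\[
(v_Q+w')^{\otimes2}\leq v_Q^{\otimes2}+R_Q+S'\quad\text{in }Q .
\]
In particular $w'$ is bounded independently of the size of $Q$. It has a stream function supported in $Q$, so $\int_Qw'=0$. Taking the trace in the identity before mollification, we see that $\int_Q|w'|^2$ is as close as we wish to $|Q|\tr R_Q$.

Add these perturbations to $(w_n,S_n)$. If the cubes are small enough, then
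\[
R_{n+1}\geq R_n-R_Q-2|v_n-v_Q||w'|\,\mathrm{Id}>0\quad\text{in }Q .
\]
Moreover $\tr R_{n+1}=\tr R_n-2v_n\cdot w'-|w'|^2$, and $\int_Qv_n\cdot w'=o(|Q|)$. We can therefore ensure that
\[
\int\tr R_{n+1}\leq\tfrac23\int\tr R_n,\qquad \int|w_{n+1}-w_n|^2\leq\int\tr R_n .
\]
Hence $w_n$ converges in $L^2$, $R_n\to0$ in $L^1$, and $S_n$ converges in $L^1$. The limit has the required properties.
\end{proof}

\end{document}
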